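\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\begin{document}

\title{A short proof of the upper bounds for Wasserstein deconvolution in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the recovery of a distribution on the line from a noisy sample, the loss being the Wasserstein metric of order $p\geq 1$. We give a short proof of the upper bounds of Dedecker, Fischer and Michel, for their estimator and under their tail condition, for both ordinary smooth and supersmooth errors. The original proof splits the deconvolution kernel into low and high frequencies, and needs a separate analysis for each part. We leave the kernel whole and cut the empirical process into pieces of unit length. All the pieces are then controlled by one variance bound for a bounded random variable.
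\end{abstract}

\section{Introduction}

Let $Y_1,\dots,Y_n$ be independent copies of
\[
Y=X+\e ,
\]
where $X$ and $\e$ are independent real random variables. The law $\mu_\e$ of the error is given, and the law $\mu$ of $X$, which may be singular, is to be estimated. For $p\in[1,\infty)$, the quality of an estimator is measured by the Wasserstein distance
\[
W_p(\mu,\nu)=\inf\big\{(\E|U-V|^p)^{1/p}\ :\ U\sim\mu,\ V\sim\nu\big\}.
\]

The problem was considered for $p=2$ by \cite{CCDM11}, with a view to geometric inference, and the minimax rates for supersmooth errors were found by \cite{DM13}. For ordinary smooth errors of index $\beta>1/2$, \cite{DFM15} showed that an isotone approximation $\tilde\mu_n$ of the kernel deconvolution estimator satisfies $\E W_p^p(\tilde\mu_n,\mu)\leq Cn^{-p/(2p+2\beta-1)}$, which for $p=1$ is the order of their lower bound. Their main result (Theorem 3.1 in that paper) also covers $\beta\leq 1/2$ and supersmooth errors. Its tail condition is the one that already appears when there is no noise.

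Almost all the work in their proof goes into the random part of the risk. A smooth cut-off in the Fourier domain divides the kernel in two. The low frequency term is divided again, first according to the sign of the integration variable, and then according to whether the observation or the argument of the kernel is large. The high frequency term requires a Fourier representation of the primitive of the kernel, obtained by a limiting argument, and a fractional moment of $Y$. Frequency splitting is also the basis of the inversion inequalities for $W_1$ of \cite{RS24} and \cite{XJR26}, which involve logarithmic factors. The estimator has been extended to multivariate distribution functions under the $L^1$ loss by \cite{S26}. For the theorem with general $p$, we know of no proof other than the original one.

In this note we prove the whole theorem without decomposing the kernel. The proof rests on one observation. Restrict the empirical process of the $Y_i$'s to $[j,j+1)$ and move this piece to the origin. Then its Fourier transform at $t$, and every derivative of this transform, has variance at most
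\[
\frac{5\,P(|Y|\geq |j|-1)}{n(1+t^2)} .
\]
After one application of Plancherel's identity, the denominator gives the rates, and the numerator gives the tail condition when we sum over $j$.

The estimator and the short reduction to the random term (Sections \ref{sec:est} and \ref{sec:first}) are those of \cite{DFM15}, and are included for completeness. The tools are classical. Partitioning the line and summing square roots of probabilities is a familiar device for empirical processes, see \cite{GZ86} and \cite{vdV96}; a dyadic version is used for $W_p$ without noise by \cite{FG15}. Inequality \eqref{eq:CB} below is of Carlson--Beurling type, and such bounds are standard in deconvolution, including in \cite{DFM15}. Our contribution is the argument of Section~\ref{sec:proof}, which replaces Section~5 of that paper. We do not revisit its lower bounds.

Section~\ref{sec:without} recalls what happens for direct observations. Section~\ref{sec:upper} defines the estimator and deduces the rates from a general risk bound, which is established in Section~\ref{sec:proof}.

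\section{On the case of direct observations}\label{sec:without}

Let $\nu_1,\nu_2$ be probability measures with cumulative distribution functions (cdf) $G_1,G_2$. The inequality of \cite{E71} states that
\begin{equation}\label{eq:Eb}
W_p^p(\nu_1,\nu_2)\leq p2^{p-1}L(G_1,G_2),\quad\text{where}\quad L(G_1,G_2)=\int|x|^{p-1}|G_1-G_2|(x)\,dx .
\end{equation}
Here is a proof. Among intervals of a given length, the integral of $|x|^{p-1}$ is smallest on the one centred at $0$. Hence $(b-a)^p\leq p2^{p-1}\int_a^b|x|^{p-1}dx$ for $a\leq b$. Take for $a$ and $b$ the minimum and the maximum of $G_1^{-1}(U)$ and $G_2^{-1}(U)$, with $U$ uniform on $(0,1)$. Since $P(a\leq x<b)=|G_1-G_2|(x)$, taking expectations gives \eqref{eq:Eb}.

Throughout, $H$ is the cdf of $Y$ and $H_n$ is the empirical cdf of $Y_1,\dots,Y_n$. The variance of $H_n(x)$ is at most $P(|Y|\geq|x|)/n$, so that $\E L(H_n,H)\leq 2S/\sqrt n$, where
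\begin{equation}\label{eq:S}
S=1+\int_0^\infty x^{p-1}\sqrt{P(|Y|\geq x)}\,dx .
\end{equation}
Thus, when $\e=0$, the condition $S<\infty$ yields the rate $n^{-1/2}$ for the loss $W_p^p$. We shall work under the same condition in the presence of noise.

\section{Upper bounds for $W_p$ with noisy observations}\label{sec:upper}

\subsection{Definition of the estimator}\label{sec:est}

We write $\star$ for convolution and $f^*(t)=\int e^{\ii tx}f(x)dx$ for the Fourier transform, with the same notation for measures. Let $m$ be the smallest integer such that $m>p-1/2$; note that $1\leq m\leq\lceil p\rceil$. We always suppose that $\mu_\e^*$ has no zero and that $r_\e=1/\mu_\e^*$ has $m$ locally bounded derivatives. This is contained in each of the conditions \eqref{eq:super} and \eqref{eq:ordinary} below.

One Fourier inequality will be needed. Let $s\geq0$ and let $d>s+1/2$ be an integer. Let $v$ be a compactly supported function with Lipschitz $(d-1)$-th derivative, and let $f(x)=\frac1{2\pi}\int e^{-\ii tx}v(t)dt$. Since $(1+|x|)^{2s}/(1+x^{2d})$ is integrable, the Cauchy--Schwarz inequality and Plancherel's identity give
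\begin{equation}\label{eq:CB}
\Big(\int(1+|x|)^s|f(x)|\,dx\Big)^2\leq C_{s,d}\int(1+x^{2d})|f(x)|^2dx
=\frac{C_{s,d}}{2\pi}\int\big(|v|^2+|v^{(d)}|^2\big)(t)\,dt .
\end{equation}

Fix a symmetric probability density $k$ such that $k^*$ vanishes outside $[-1,1]$ and has a Lipschitz derivative of order $\lceil p\rceil$. For instance, $k(x)$ may be proportional to $(\sin(x/q)/x)^q$ with $q=2\lceil p/2\rceil+2$. By \eqref{eq:CB} with $s=p$ and $d=\lceil p\rceil+1$, we have $\int|x|^pk(x)dx<\infty$. For $h>0$, put $K_h=h^{-1}k(\cdot/h)$.

\begin{enumerate}
\item {\bf The kernel estimator.} The deconvolution kernel of \cite{CH88} is
\[
g_h(x)=\frac1{2\pi}\int e^{-\ii tx}k^*(ht)\,r_\e(t)\,dt ,
\]
written $h^{-1}\tilde k_h(x/h)$ in \cite{DFM15}. It is real, and it is integrable by \eqref{eq:CB} with $s=0$ and $d=1$. Comparing Fourier transforms, we see that $g_h\star\mu_\e=K_h$. Set
\[
\hat F_n(x)=\frac1n\sum_{i=1}^n\int_{-\infty}^x g_h(u-Y_i)\,du=(g_h\star H_n)(x).
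\]

\item {\bf Its isotone approximation.} Given $\rho\geq 0$, let $\tilde F_n$ be any cdf, depending measurably on the sample, such that
\begin{equation}\label{eq:def}
L(\hat F_n,\tilde F_n)\leq L(\hat F_n,G)+\rho\quad\text{for every cdf } G .
\end{equation}
We denote by $\tilde\mu_n$ the corresponding probability measure.
\end{enumerate}

\subsection{Reduction to the random term}\label{sec:first}

Let $F$ be the cdf of $\mu$. Then $F_h=K_h\star F$ is the cdf of $\mu\star K_h$, and
\[
F_h=g_h\star\mu_\e\star F=g_h\star H .
\]
Adding to $X$ an independent variable with density $K_h$ shows that
\[
W_p^p(\mu\star K_h,\mu)\leq h^p\int|x|^pk(x)dx .
\]
Next, \eqref{eq:def} with $G=F_h$ gives $L(\tilde F_n,F_h)\leq 2L(\hat F_n,F_h)+\rho$. By \eqref{eq:Eb} and the triangle inequality for $W_p$, there is therefore a constant $C$, depending on $p$ and $k$, such that
\begin{equation}\label{eq:start}
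W_p^p(\tilde\mu_n,\mu)\leq C\,(h^p+\rho+R),\quad\text{where}\quad
R=\int|x|^{p-1}\big|g_h\star(H_n-H)\big|(x)\,dx .
\end{equation}

\subsection{Main results}

In the following bound, the tails enter only through the quantity $S$ of \eqref{eq:S}, and the regularity of the error only through
\[
V_h=\Big(\sum_{\ell=0}^m\int_{-1/h}^{1/h}\frac{|r_\e^{(\ell)}(t)|^2}{1+t^2}\,dt\Big)^{1/2}.
\]

\begin{prop}\label{prop:gen}
Let $h_0>0$. There is a constant $C$, depending only on $p$, $k$ and $h_0$, such that for all $n\geq1$ and $0<h\leq h_0$,
\[
\E W_p^p(\tilde\mu_n,\mu)\leq C\Big(h^p+\rho+\frac{S\,V_h}{\sqrt n}\Big).
\]
\end{prop}

This is proved in Section~\ref{sec:proof}. The rates follow from it by inserting the bandwidths.

\begin{theo}[\citealp{DFM15}]\label{theo:main}
Let $p\geq1$, $n\geq2$ and $\rho\leq n^{-1/2}$, and suppose that
\[
\int_0^\infty x^{p-1}\sqrt{P(|Y|\geq x)}\,dx<\infty .
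\]
\begin{enumerate}
\item Suppose that, for some $\beta,\gamma,c>0$ and $\tilde\beta\geq0$,
\begin{equation}\label{eq:super}
|r_\e^{(\ell)}(t)|\leq c(1+|t|)^{\tilde\beta}\exp(|t|^\beta/\gamma),\qquad t\in\R,\quad 0\leq\ell\leq m .
\end{equation}
If $h=(4/(\gamma\log n))^{1/\beta}$, then $\E W_p^p(\tilde\mu_n,\mu)\leq CS(\log n)^{-p/\beta}$.

\item Suppose that, for some $\beta,c>0$,
\begin{equation}\label{eq:ordinary}
|r_\e^{(\ell)}(t)|\leq c(1+|t|)^{\beta},\qquad t\in\R,\quad 0\leq\ell\leq m .
\end{equation}
If $h=n^{-1/(2p+(2\beta-1)_+)}$, then $\E W_p^p(\tilde\mu_n,\mu)\leq CS\psi_n$, with
\[
\psi_n=\begin{cases}
n^{-p/(2p+2\beta-1)}&\text{if }\beta>1/2,\\
\sqrt{(\log n)/n}&\text{if }\beta=1/2,\\
n^{-1/2}&\text{if }\beta<1/2 .
\end{cases}
\]
\end{enumerate}
The constant $C$ depends only on $p$, $k$ and the parameters in \eqref{eq:super} or \eqref{eq:ordinary}.
\end{theo}

Before the proof, let us compare this statement with the original one.

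\begin{rem}
Our $m$ is the integer $m_1$ of \cite{DFM15}. They assume in addition that $r_\e^{(m+1)}$ is bounded on $[-2,2]$, in order to control their low frequency term. This derivative plays no role here. For $p=1$, \cite{RS24} also work with a single derivative, under the stronger growth condition $|r_\e'(t)|\leq c(1+|t|)^{\beta-1}$.
\end{rem}

\begin{proof}
In both items $h$ stays bounded as $n$ ranges over $n\geq 2$, so Proposition~\ref{prop:gen} applies. Since $S\geq1$, and since $\rho$ is at most a constant times each of the announced rates, it is enough to bound $h^p+V_h/\sqrt n$.

In Item 1, $h^p$ is a constant multiple of $(\log n)^{-p/\beta}$, and $\exp(h^{-\beta}/\gamma)=n^{1/4}$. Hence
\[
V_h/\sqrt n\leq C(1+1/h)^{\tilde\beta}n^{-1/4}\leq C'(\log n)^{-p/\beta}.
\]

In Item 2, we have $h\leq1$ and
\[
V_h^2\leq C\int_0^{1/h}(1+t)^{2\beta-2}dt\leq C'\begin{cases}
h^{1-2\beta}&\text{if }\beta>1/2,\\
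\log(1+1/h)&\text{if }\beta=1/2,\\
1&\text{if }\beta<1/2 .
\end{cases}
\]
For $\beta>1/2$, the bandwidth satisfies $h^p=n^{-1/2}h^{1/2-\beta}=\psi_n$. For $\beta\leq1/2$, it satisfies $h^p=n^{-1/2}$ and $\log(1+1/h)\leq 2\log n$. The three rates follow.
\end{proof}

\section{Proof of Proposition \ref{prop:gen}}\label{sec:proof}

In this section, $C$ stands for various constants depending only on $p$, $k$ and $h_0$. By \eqref{eq:start}, we have to show that $\E R\leq CSV_h/\sqrt n$. For $j\in\Z$, let
\[
D_j(x)=(H_n-H)(j+x)\,\I_{[0,1)}(x)\qquad\text{and}\qquad q_j=P(|Y|\geq|j|-1).
\]
Then $H_n-H=\sum_jD_j(\cdot-j)$. This series can be convolved with $g_h$ term by term, because $g_h$ is integrable and the partial sums are bounded by $1$. Since $|x+j|\leq(1+|j|)(1+|x|)$, we get
\begin{equation}\label{eq:cut}
R\leq\sum_{j\in\Z}(1+|j|)^{p-1}R_j,\quad\text{where}\quad R_j=\int(1+|x|)^{p-1}|g_h\star D_j|(x)\,dx .
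\end{equation}

\begin{lem}\label{lem:var}
For every $j\in\Z$, every integer $\ell\geq0$ and every $t\in\R$,
\[
\E\big|(D_j^*)^{(\ell)}(t)\big|^2\leq\frac{5\,q_j}{n(1+t^2)} .
\]
\end{lem}

\begin{proof}
We have $(D_j^*)^{(\ell)}(t)=\frac1n\sum_{i=1}^n\big(\xi(Y_i)-\E\xi(Y)\big)$, where
\[
\xi(y)=\int_0^1(\ii x)^\ell e^{\ii tx}\big[\I_{\{y\leq j+x\}}-\I_{\{j\geq0\}}\big]dx ;
\]
the term $\I_{\{j\geq0\}}$ does not depend on $y$ and disappears in the centring. If $|y|<|j|-1$, the bracket is zero on $[0,1]$, so $\xi(y)=0$. For any $y$, the bracket is, up to sign, the indicator of an interval with endpoints $0\leq a\leq b\leq1$. Hence $|\xi(y)|\leq1$ and, integrating by parts,
\[
|t\,\xi(y)|=\Big|\big[x^\ell e^{\ii tx}\big]_a^b-\int_a^be^{\ii tx}\,d(x^\ell)\Big|\leq b^\ell+a^\ell+(b^\ell-a^\ell)\leq2 .
\]
Thus $(1+t^2)\,\E|\xi(Y)|^2\leq5q_j$, and the lemma follows from the independence of the $Y_i$'s.
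\end{proof}

\paragraph{Control of $R_j$.}
The function $g_h\star D_j$ is the inverse Fourier transform of
\[
v(t)=k^*(ht)\,r_\e(t)\,D_j^*(t).
\]
The first factor vanishes outside $[-1/h,1/h]$, and its derivatives of order at most $m$ are bounded uniformly in $h\leq h_0$. So \eqref{eq:CB}, with $s=p-1$ and $d=m$, and Leibniz's rule give
\[
R_j^2\leq C\int_{-1/h}^{1/h}\Big(\sum_{\ell=0}^m|r_\e^{(\ell)}(t)|^2\Big)\Big(\sum_{\ell=0}^m|(D_j^*)^{(\ell)}(t)|^2\Big)dt .
\]
By Lemma~\ref{lem:var}, $\E R_j^2\leq Cq_jV_h^2/n$.

\paragraph{Control of $R$.}
Using $\E R_j\leq(\E R_j^2)^{1/2}$ in \eqref{eq:cut}, we obtain
\[
\E R\leq\frac{CV_h}{\sqrt n}\sum_{j\in\Z}(1+|j|)^{p-1}\sqrt{q_j}.
\]
The five terms with $|j|\leq2$ are each at most $3^{p-1}$. For $|j|\geq3$, the term of index $j$ is at most $4^{p-1}\int_{|j|-2}^{|j|-1}x^{p-1}\sqrt{P(|Y|\geq x)}\,dx$. The series is therefore bounded by $CS$, which proves Proposition~\ref{prop:gen}.\qed

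\begin{rem}
Let us point out what the cutting achieves. Applied to $H_n-H$ as a whole, the same computation would bring in $\E\int x^{2m}(H_n-H)^2(x)dx$. This is finite only if $Y$ has a moment of order $2m+1>2p$, which the tail condition does not provide. Once a piece has been moved to $[0,1)$, the powers of $x$ created by differentiation are bounded by $1$, and the position of the piece costs only the weight $(1+|j|)^{p-1}$ already present in \eqref{eq:Eb}.
\end{rem}

\end{document}
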